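\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\p}{\partial}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Gromov hyperbolicity and lengths of simple closed geodesics]{GROMOV HYPERBOLICITY OF RIEMANN SURFACES AND THE LENGTHS OF THEIR SIMPLE CLOSED GEODESICS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Gromov hyperbolicity of the Poincar\'e metric of an arbitrary Riemann surface by inequalities between the lengths of its simple closed geodesics. No assumption is made on genus, symmetry or injectivity radius. We also determine how much these lengths can change without affecting hyperbolicity. If a homeomorphism and its inverse take every simple closed geodesic of length $\ell$ to one of length $O(e^{\kappa\ell})$, with $\kappa<1/4$, then it preserves hyperbolicity. This fails for $\kappa=1/4$, already for plane domains.
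\end{abstract}

\maketitle

\section{Introduction.}

Gromov hyperbolicity \cite{G}, \cite{GH} is the large scale form of negative curvature. The Poincar\'e metric of a Riemann surface has curvature $-1$, but this says little about the large scale when the topology is infinite. For example, $\CC\setminus\ZZ^2$ contains larger and larger pieces that look Euclidean. The problem is to decide, from data that one can compute, which Riemann surfaces are hyperbolic.

For plane domains there are several answers. Buckley and Herron \cite{BuH} proved that the Poincar\'e and the quasihyperbolic metrics are hyperbolic simultaneously. Hence the characterizations of Bonk, Heinonen and Koskela \cite{BHK}, of Balogh and Buckley \cite{BB} and of Karafyllia and Ntalampekos \cite{KN} apply to both metrics. More explicit conditions for Denjoy domains appear in \cite{APRT} and \cite{HLPRT}. For general surfaces, Rodr\'{\i}guez and Tour\'{\i}s \cite{RT} showed that it is enough to test the triangles contained in simple closed geodesics (see also \cite{PT}). Their test requires the distances between the points of those geodesics.

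The natural parameters of a surface, however, are the lengths of its simple closed geodesics. Portilla, Rodr\'{\i}guez and Tour\'{\i}s \cite{PRT} sought a criterion in these terms, and found one for trains, a class of Denjoy domains \cite[Theorem 3.2]{PRT}. They deduced that a train stays hyperbolic when its defining lengths change by a bounded amount, although the new train need not be quasi-isometric to the old one \cite[Theorem 3.8]{PRT}. Both proofs depend on the symmetry with respect to the real axis.

Here we treat these two questions, characterization by lengths and stability, for all Riemann surfaces.

Theorem \ref{t:char} answers the first one. A surface is hyperbolic if and only if there is a constant $K$ such that every simple closed geodesic $\g$ longer than $K$ splits into two simple closed curves $\alpha,\beta$ with
$$
\ell(\alpha)+\ell(\beta)\le \ell(\g)+K\,,\qquad
\max\{\ell(\alpha),\ell(\beta)\}\le \ell(\g)-1/K\,.
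$$
Splitting is a topological relation; in genus zero it means that the three curves bound a pair of pants. The same theorem gives a second criterion: hyperbolicity fails exactly when, for every $s$, some simple closed geodesic is a shortest path along each of its arcs of length $s$. For plane domains, Theorem \ref{t:planar} reduces the data to a single real function of sets of boundary components.

Our main result is Theorem \ref{t:stab}, on stability. Suppose that a hyperbolic surface is deformed so that its short geodesics remain of bounded length. Then the long ones may be stretched without any restriction, and may be shrunk from $\ell$ down to $A\log\ell$ for any $A>4$, and the surface remains hyperbolic. Theorem \ref{t:sharp} shows that $A=4$ is not allowed.

Our hypotheses involve all the simple closed geodesics, so for trains the criterion of \cite{PRT} remains the more explicit one. In general the lengths in one pants decomposition cannot suffice, since Matsuzaki and Rodr\'{\i}guez \cite{MR} showed that twisting can destroy hyperbolicity.

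The proofs use several classical ideas. These are Dehn's shortening process and the equivalence between hyperbolicity and linear isoperimetric inequalities (\cite{G}, \cite[Chapter III.H]{BH}; for homological versions see \cite{Ge}, \cite{W}), and the trace identity, which reduces closed curves to simple ones. Thurston \cite{T} showed that a linear bound between the simple lengths of two surfaces of finite area is realized by a Lipschitz map. No such map is available under our exponential bound. Instead we show that, at distance $R$ from the short loops, the deformation costs a factor $e^{4\kappa R}$, while the proportion of a filling that reaches that distance is at most about $e^{-R}$. This is the origin of the exponent $1/4$.

Section 2 collects definitions and standard facts. The theorems are proved in Section 3, using lemmas that are postponed to Section 4.

\medskip
\noindent{\bf Notations.}
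The letters $d$ and $L$ stand for distance and length. A prime marks the objects that belong to a surface $S'$. We write $C,C_1,\dots$ for positive constants, and indicate in each proof what they depend on.

\section{Background on hyperbolic spaces and surfaces.}

\begin{definition}
A metric space is $\delta$-\emph{hyperbolic} if any four of its points satisfy
\begin{equation}\label{e:four}
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\,d(x,w)+d(y,z)\}+2\delta\,.
\end{equation}
It is \emph{hyperbolic} if this holds for some $\delta$.
\end{definition}

A \emph{segment} is a shortest path, and a \emph{triangle} is a closed curve made of three segments. A triangle is $r$-\emph{thin} if each side lies within distance $r$ of the union of the other two. A geodesic space all of whose triangles are $r$-thin is $4r$-hyperbolic \cite[p.~41]{GH}.

By a \emph{surface} we mean a Riemann surface $S$, compact or not, covered by the unit disk $\DD$ and endowed with its Poincar\'e metric of curvature $-1$. The group $\pi_1(S)$ acts on $\DD$ by isometries. If $g$ is a closed curve or an element of $\pi_1(S)$, then $\ell(g)$ is the infimum of the lengths in its free homotopy class. Thus $\ell(g)$ is the length of the closed geodesic in the class, or is $0$ if $g$ is trivial or parabolic. In all cases $|\tr g|=2\cosh(\ell(g)/2)$. We call $g$ \emph{simple} if its class contains a simple closed curve.

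We use the following standard facts.

\smallskip
(F1) A proper subarc of a segment is the only segment between its endpoints. Consequently a triangle either is a simple closed curve or runs back and forth along one segment. A shortest non-contractible loop through a given point is simple and consists of two segments.

\smallskip
(F2) (The collar lemma; see \cite[Chapter 4]{Bu}.) A simple closed geodesic $\sigma$ has an embedded collar of half-width $w$, where $\sinh w\,\sinh(\ell(\sigma)/2)=1$. For $0<\e\le1$, let $S_\e$ be the set of points that lie on a non-contractible loop shorter than $\e$. Each component of $S_\e$ is an annulus whose boundary curves have length at most $2$. It is either a cusp or a collar around a simple closed geodesic shorter than $\e$, its \emph{core}. A simple closed geodesic that meets $S_\e$ either is a core or crosses a core.

\smallskip
(F3) A compact connected subsurface $P$ with non-empty boundary satisfies $L(\p P)^2\ge \Area(P)^2+4\pi\chi(P)\Area(P)$ \cite[Section 2.2]{BZ}. Hence
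$$
\Area(P)\le L(\p P)+4\pi\max\{0,-\chi(P)\}\,.
$$

\smallskip
We measure fillings with coefficients modulo $2$. All curves are finite concatenations of compact real analytic arcs. A \emph{cycle} is a finite sum of closed curves, in which an arc that is traversed twice cancels. A \emph{region} is a compact subset $G$ of $S$ bounded by finitely many such arcs, and $\p G$ is its boundary cycle. The sum of two regions is the closure of their symmetric difference.

\begin{definition}
Let $t\ge1$. For a cycle $c$ we put
$$
F_t(c):=\inf\big\{\Area(G)+k:\ c=\p G+\beta_1+\dots+\beta_k\big\}\in[0,\infty]\,,
$$
where $G$ is a region and the $\beta_i$ are non-contractible closed curves of length at most $t$. For a free homotopy class $g$, we denote by $f_t(g)$ the infimum of $F_t$ over the geodesic loops in $g$.
\end{definition}

A geodesic loop may have a corner at its base point. Note that $F_t(c_1+c_2)\le F_t(c_1)+F_t(c_2)$.

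\section{The main results.}

\begin{definition}\label{d:split}
A simple closed geodesic $\g$ \emph{splits} into the simple closed curves $\alpha,\beta$ if there is an embedded graph with the shape of the letter $\theta$ whose three cycles are freely homotopic to $\g$, $\alpha$ and $\beta$. We define
$$
\Gamma(\g):=\inf\,\max\Big\{\ell(\alpha)+\ell(\beta)-\ell(\g),\
\frac1{\ell(\g)-\ell(\alpha)},\ \frac1{\ell(\g)-\ell(\beta)}\Big\}\,,
$$
where the infimum is over the splittings with $\ell(\alpha),\ell(\beta)<\ell(\g)$, and $\inf\emptyset=\infty$. We denote by $\mu(\g)$ the largest $s\le\ell(\g)/2$ such that every arc of $\g$ of length $s$ is a segment. Finally,
$$
K(S):=\sup_\g\,\min\{\ell(\g),\Gamma(\g)\}\,,\qquad \mu(S):=\sup_\g\mu(\g)\,,
$$
where $\g$ runs over the simple closed geodesics of $S$, and $\sup\emptyset=0$.
\end{definition}

\begin{theorem}\label{t:char}
For any surface $S$ the following are equivalent:
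\begin{enumerate}
\item[$(1)$] $S$ is hyperbolic.
\item[$(2)$] $\mu(S)<\infty$.
\item[$(3)$] $K(S)<\infty$.
\end{enumerate}
More precisely, $\mu(S)\le4\delta$ if $S$ is $\delta$-hyperbolic; $K(S)$ is bounded in terms of $\mu(S)$; and $S$ is $C(1+K(S))^3$-hyperbolic, with $C$ an absolute constant.
\end{theorem}

\noindent{\bf Remarks.}

$(1)$ A neighborhood of the graph in Definition \ref{d:split} is a pair of pants or a torus with one hole. So $K(S)$ is computed from the topology of $S$ and the lengths of its simple closed geodesics. No distance between points is needed.

$(2)$ Negative curvature is essential. The Euclidean plane has no closed geodesics, so it satisfies conditions $(2)$ and $(3)$ vacuously.

\begin{proof}
$(1)\Rightarrow(2)$. Apply Lemma \ref{l:dehn}(1) to $\g$ with $2s=\mu(\g)$. It gives $2s\le s+2\delta$, that is, $\mu(\g)\le4\delta$.

\smallskip
$(2)\Rightarrow(3)$. Put $\mu=\mu(S)$. By Lemma \ref{l:sep} there is $\e=\e(\mu)\in(0,1]$ such that every simple closed geodesic shorter than $\e$ separates $S$. Let $\g$ be a simple closed geodesic with $\ell(\g)>2\mu+2$.

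Suppose that $a$ is an arc that meets $\g$ only at its two endpoints, and that these divide $\g$ into arcs $\g_1,\g_2$. Then $\g$ splits into $\alpha=\g_1\cup a$ and $\beta=\g_2\cup a$, and
$$
\ell(\alpha)+\ell(\beta)\le\ell(\g)+2L(a)\,.
$$
It suffices to find $a$ with $L(a)\le\mu+1$ and $\ell(\alpha),\ell(\beta)\le\ell(\g)-\eta$, where $\eta>0$ depends only on $\mu$.

Assume first that $\g$ meets $S_\e$. By (F2) it crosses a core $\sigma$. It does so at least twice, because $\sigma$ separates. Let $a$ be an arc of $\sigma$ between consecutive crossings. Then $L(a)<1$. Both $\g_1$ and $\g_2$ leave the collar of $\sigma$ and come back, so they have length at least $2w>2$. Hence $\eta=1$ works.

Assume now that $\g$ misses $S_\e$. Some arc of $\g$ of length $\mu+1$ is not a segment. Join its endpoints by a segment, and cut this segment at the finitely many points where it meets $\g$. By the triangle inequality for the distance along $\g$, one of the pieces, $a$, is shorter than both arcs $\g_1,\g_2$ that it determines. We estimate $\ell(\alpha)$; the case of $\beta$ is symmetric. We have
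$$
L(\alpha)=\ell(\g)-\big(L(\g_2)-L(a)\big)<\ell(\g)\,,
$$
so we may suppose that $L(\g_2)-L(a)<\e/2$. Lift $a$ and $\g_2$ to $\DD$ from a common initial point, and let $\vartheta$ be the angle between them. The lifts end at two different lifts of a point outside $S_\e$, and these are at distance at least $\e$. Therefore
$$
\e\le L(a)+L(\g_2)\,,\qquad \e\le \e/2+\vartheta\sinh(\mu+1)\,.
$$
Thus $L(\g_1)>L(a)\ge\e/4$, and $\vartheta$ is bounded below in terms of $\mu$. The curve $\alpha$ has a corner of angle $\pi-\vartheta$ between the geodesic arcs $\g_1$ and $a$. Cutting this corner shortens $\alpha$ by an amount bounded below in terms of $\mu$.

\smallskip
$(3)\Rightarrow(1)$. Put $K=K(S)+1$ and $t=3K$. If $\ell(g)\le3K$, then $f_t(g)\le1$ by Lemma \ref{l:straight}(3). We claim that
\begin{equation}\label{e:ind}
f_t(g)\le 20K\,(\ell(g)-2K)\qquad\text{if $g$ is simple and }\ell(g)>3K\,.
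\end{equation}
We use induction on the integer part of $K\ell(g)$. The geodesic in the class $g$ splits into $\alpha,\beta$ with $\ell(\alpha)+\ell(\beta)\le\ell(g)+K$ and $\ell(\alpha),\ell(\beta)\le\ell(g)-1/K$. With suitable orientations $g=\alpha\beta$. So Lemma \ref{l:straight}(2) gives $f_t(g)\le f_t(\alpha)+f_t(\beta)+5\pi$. According as both, one or none of $\ell(\alpha),\ell(\beta)$ exceed $3K$, this is at most
$$
20K(\ell(g)-3K)+5\pi\,,\qquad 20K(\ell(g)-2K)-20+1+5\pi\,,\qquad 2+5\pi\,.
$$
Each of these bounds gives \eqref{e:ind}. By Lemma \ref{l:straight}(1), every simple closed curve $c$ then satisfies $F_t(c)\le 21K(1+L(c))$. Lemma \ref{l:area} finishes the proof.
\end{proof}

In genus zero one can forget the homotopy classes, and record only which boundary components each curve encloses.

\begin{definition}
Let $\Omega$ be a domain in the Riemann sphere whose complement $X$ has at least three points. Let $\mathcal B$ be the family of the sets $X\cap D$, where $D$ is a Jordan domain with $\p D\subset\Omega$. For $E\in\mathcal B$ we put
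$$
\lambda(E):=\inf\{L(\p D):\ X\cap D=E\}\,.
$$
We denote by $N_t(E)\le\infty$ the least $k$ such that $E$ is the symmetric difference of $k$ sets $E_i\in\mathcal B$ with $\lambda(E_i)<t$.
\end{definition}

\begin{theorem}\label{t:planar}
The domain $\Omega$ is hyperbolic if and only if, for some $t\ge1$,
$$
M:=\sup_{E\in\mathcal B}\frac{N_t(E)}{1+\lambda(E)}<\infty\,.
$$
The hyperbolicity constant is bounded in terms of $t$ and $M$. Conversely, if $\Omega$ is $\delta$-hyperbolic, then $M$ is bounded in terms of $\delta$ for $t=8\delta+6$.
\end{theorem}

\noindent{\bf Remark.} For a flute surface with arbitrary twists, $\lambda$ is a function of finite sets of punctures. If the number of punctures inside each simple closed geodesic is at most a constant times its length, then the flute is hyperbolic, because $\lambda$ vanishes on single punctures.

\begin{proof}
Assume that $\Omega$ is $\delta$-hyperbolic, and that $\infty\in X$. Assign to a closed curve the set of points of $X$ around which it winds an odd number of times. This defines a homomorphism from $\pi_1(\Omega)$ to the group of subsets of $X$ under symmetric difference. It takes $\p D$ to $X\cap D$ or to its complement, and $\lambda(X)=0$. So Lemma \ref{l:dehn}(2) gives the bound for $M$.

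Conversely, let $c=\p D$ be a simple closed curve in $\Omega$. There are $k\le M(1+L(c))$ Jordan domains $D_i$, with $L(\p D_i)<t$, such that $D\triangle D_1\triangle\cdots\triangle D_k$ misses $X$. The closure $G$ of this set is a region in $\Omega$, and $c=\p G+\sum_i\p D_i$.

The union of $c$ and the curves $\p D_i$ is a graph in the sphere with at most $k+1$ components, and $G$ is a union of faces of this graph. Let $m_P$ be the number of boundary components of a face $P$. Euler's formula gives $\sum_P(m_P-1)\le k$. Applying (F3) to the faces in $G$, approximated from inside, we obtain
$$
\Area(G)\le 2(L(c)+kt)+4\pi k\,.
$$
Also $F_t(\p D_i)\le t$, by definition if $\p D_i$ is non-contractible and by Lemma \ref{l:straight}(1) otherwise. Hence $F_t(c)\le C(1+L(c))$ with $C=C(t,M)$, and Lemma \ref{l:area} applies.
\end{proof}

We turn to stability. A homeomorphism $S\to S'$ identifies the fundamental groups and their simple elements. Every class $g$ then has two lengths, $\ell(g)$ and $\ell'(g)$. Loops around punctures count among the simple classes.

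\begin{theorem}\label{t:stab}
Let $S\to S'$ be a homeomorphism between surfaces, where $S$ is $\delta$-hyperbolic. Suppose that there are constants $B\ge1$ and $0\le\kappa<1/4$ such that every simple class $g$ satisfies
\begin{align}
\ell'(g)&\le B\qquad\text{whenever }\ \ell(g)\le8\delta+5\,,\label{e:H1}\\
\ell(g)&\le B\,e^{\kappa\,\ell'(g)}\,.\label{e:H2}
\end{align}
Then $S'$ is $\delta'$-hyperbolic, where $\delta'$ depends only on $\delta$, $B$ and $\kappa$.
\end{theorem}

\begin{proof}
The constants in this proof depend only on $\delta$, $B$ and $\kappa$. Fix $t\ge B+1$ so large that $\theta:=1+4\pi/t$ satisfies
\begin{equation}\label{e:theta}
4\kappa<1/\theta\,.
\end{equation}
Let $Y$ be the set of points of $S'$ that lie on a non-contractible loop of length at most $t$. By Lemma \ref{l:dehn}(2) and \eqref{e:H1}, the group $\pi_1(S')$ is generated by elements that are freely homotopic to loops in $Y$. If $Y$ is empty, then $S'$ is the disk and there is nothing to prove. So assume that $Y\ne\emptyset$.

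\smallskip
$(1)$ \emph{Every region $H\subset S'\setminus Y$ satisfies $\Area(H)\le\theta\,L(\p H)$.}

We may assume that $H$ is a connected subsurface. The loops in $Y$ generate the homology of $S'$, so a closed curve in $H$ has intersection number zero with every closed curve. Hence $H$ has genus zero. If $H$ lies in a disk bounded by one of its boundary curves, then (F3) applied to that disk gives the claim. Otherwise, add to $H$ the disks bounded by its contractible boundary curves. The remaining boundary curves are longer than $t$, so there are at most $L(\p H)/t$ of them. Now (F3) gives the claim.

\smallskip
$(2)$ \emph{Fillings decay away from $Y$.}

Let $c$ be a simple closed curve in $S'$, and put $L=L(c)$ and $F=F'_t(c)$. By Lemmas \ref{l:straight}(1) and \ref{l:transfer}, $F$ is finite. Write
$$
c=\p G+\beta_1+\dots+\beta_k\,,\qquad \Area(G)\le F+1\,,
$$
as in the definition of $F'_t$. The curves $\beta_i$ lie in $Y$.

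Let $h$ be the distance to a maximal $1$-separated subset of $Y$. Then $h\le1$ on $Y$, $|\nabla h|=1$ almost everywhere, and the level sets of $h$ are locally finite unions of circular arcs. For $r>1$ let $G_r$ be the closure of $G\cap\{h>r\}$. Let $a(r)$ be its area, and let $b(r)$ be the length of $G\cap\{h=r\}$. The coarea formula gives $a(r)=\int_r^\infty b$.

For almost every $r>1$, the cycle $\p G_r$ consists of $c\cap\{h>r\}$ and $G\cap\{h=r\}$. So step $(1)$ gives $a(r)\le\theta\,(L+b(r))$. This says that $e^{r/\theta}(a(r)-\theta L)$ is non-increasing. Hence
\begin{equation}\label{e:decay}
a(R)\le\theta L+(F+1)\,e^{-(R-1)/\theta}\qquad\text{for every }R\ge1\,.
\end{equation}

\smallskip
$(3)$ \emph{We cut off the part of $G$ far from $Y$ and fill again.}

Let $R\ge2$. Choose $r\in(R,R+1)$, outside the exceptional null set, with $b(r)\le a(R)$. The cycle $c^*:=c+\p G_r$ lies in $\{h\le r\}$ and has length at most $L+a(R)$. Each connected component of $c^*$ is traced by a closed curve that uses each of its arcs once.

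A component that misses $\{h=r\}$ is a cycle contained in $c$, and so equals $c$. A component of length at most $1$ that meets $\{h=r\}$ is contractible, because it is not contained in $Y$. On such a component $F'_t$ is at most the length, by Lemma \ref{l:straight}(1). To all the other components we apply Proposition \ref{p:near}. At most one of them is shorter than $1$, so
$$
F\le a(r)+F'_t(c^*)\le C\,e^{4\kappa R}\,\big(1+L+a(R)\big)\,.
$$
Together with \eqref{e:decay}, this gives
$$
F\le C_1\,e^{4\kappa R}\,(1+L)+C_1\,e^{(4\kappa-1/\theta)R}\,F\,.
$$
By \eqref{e:theta} we can fix $R$, independently of $c$, so that the coefficient of $F$ on the right is at most $1/2$. Since $F$ is finite, we get $F'_t(c)\le C_2(1+L(c))$. Lemma \ref{l:area} finishes the proof.
\end{proof}

The theorem has the following symmetric form.

\begin{corollary}\label{c:stab}
Let $S\to S'$ be a homeomorphism between surfaces such that
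$$
\ell'(g)\le B\,e^{\kappa\,\ell(g)}\qquad\text{and}\qquad \ell(g)\le B\,e^{\kappa\,\ell'(g)}
$$
for every simple class $g$, with $\kappa<1/4$. Then $S$ is hyperbolic if and only if $S'$ is hyperbolic.
\end{corollary}

The exponent cannot be improved in either statement.

\begin{theorem}\label{t:sharp}
There are plane domains $S$ and $S'$, a homeomorphism $S\to S'$ and a constant $B$ such that
$$
\ell'(g)\le\ell(g)\le B\,e^{\ell'(g)/4}\qquad\text{for every class }g\,,
$$
while $S$ is hyperbolic and $S'$ is not.
\end{theorem}

\begin{proof}
Write $z=x+iy$ and $\HH=\{y>0\}$, and define
$$
Z:=\{2^j(m+i):\ j\ge0,\ m\in\ZZ\}\,,\qquad S:=\HH\setminus Z\,,\qquad S':=\CC\setminus Z\,.
$$
The homeomorphism is the identity on $\{y\ge1/2\}$, and stretches the strip $\{0<y\le1/2\}$ vertically onto $\{y\le1/2\}$. It is homotopic to the inclusion, so $\ell'\le\ell$ by the Schwarz lemma.

Let $\omega$ and $\omega'$ be the Poincar\'e densities of $S$ and $S'$. The density of $\CC\setminus\{0,1\}$ is at least $|w|^{-1}(|\log|w||+5)^{-1}$ \cite{He}. Since $w=e^{2\pi i(z-i)}$ maps $S'$ into $\CC\setminus\{0,1\}$, we obtain
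\begin{equation}\label{e:dens}
\omega'(z)\ge\frac1{1+|y-1|}\,.
\end{equation}
On $\{y\ge1/2\}$ both densities are comparable to $1/\big(u\log(2+y/u)\big)$, where $u=\dist(z,Z)$. This follows from the estimates of \cite{BP}. It can also be seen directly, by comparing with a disk or punctured disk contained in $S$, and with the complement of the nearest point of $Z$ and a neighbor in its row. In particular $\omega\le C\omega'$ on $\{y\ge1/2\}$.

Let $c$ be a non-contractible closed curve of length $L$ in $S'$. Replace each maximal arc of $c$ in $\{y<1/2\}$ by the horizontal interval with the same endpoints. This does not change the homotopy class. Let $n_j$ be the Euclidean lengths of these intervals. By \eqref{e:dens}, any path in $S'$ between the endpoints of the $j$-th interval has length at least
$$
t_j:=2\int_0^{n_j/2}\frac{ds}{3/2+s}=2\log(1+n_j/3)\,.
$$
Hence $\sum_j t_j\le L$. Also $t_j\le L/2$, because $c$ joins those endpoints twice. Since $(e^{s/2}-1)/s$ is increasing,
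$$
\sum_j n_j=3\sum_j\big(e^{t_j/2}-1\big)\le 3L\,\frac{e^{L/4}-1}{L/2}\le6\,e^{L/4}\,.
$$
As $\omega\le4$ on the line $y=1/2$, the new curve has length at most $CL+24e^{L/4}$ in $S$. This proves that $\ell\le Be^{\ell'/4}$.

The set $Z$ is uniformly separated in the Poincar\'e metric of $\HH$. A simple closed curve of length $L$ in $S$ has length at most $L$ in $\HH$, and so encloses there an area at most $L$. Hence it encloses at most $C(1+L)$ points of $Z$. By Theorem \ref{t:planar}, $S$ is hyperbolic.

It follows also that a simple closed curve of length less than $t$ in $S'$ encloses at most $C(1+Be^{t/4})$ points of $Z$. Now let $n=2^j$, and consider the Euclidean hexagon with consecutive vertices
$$
-\tfrac12+i,\quad \tfrac{3n}2\big(-\tfrac12+i\big),\quad n+\tfrac{3n}2\big(\tfrac12+i\big),\quad n+\tfrac12+i,\quad n+\tfrac12-in,\quad -\tfrac12-in\,.
$$
It crosses each row of $Z$ that it meets midway between two consecutive points. On it $\dist(z,Z)\ge(1+|y|)/C$. Since $\omega'\le2/\dist(z,Z)$, its length in $S'$ is at most $C(1+j)$. The set $E_j\subset Z$ that it encloses has at least $2^j$ points. So, for each fixed $t$, the number $N'_t(E_j)$ is at least a positive multiple of $2^j$, while $\lambda'(E_j)\le C(1+j)$. By Theorem \ref{t:planar}, $S'$ is not hyperbolic.
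\end{proof}

\section{Geometric lemmas.}

The first four lemmas concern a single surface $S$.

\begin{lemma}\label{l:straight}
Let $t\ge1$.
\begin{enumerate}
\item[$(1)$] A closed curve $c$ in the class $g$ satisfies $F_t(c)\le L(c)+f_t(g)+2\pi$. If $c$ is contractible, then $F_t(c)\le L(c)$.
\item[$(2)$] $f_t(g_1g_2)\le f_t(g_1)+f_t(g_2)+5\pi$ for all $g_1,g_2\in\pi_1(S)$.
\item[$(3)$] If $\ell(g)\le t$, then $f_t(g^n)\le1$ for every integer $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The area of a triangle in $\DD$ is at most $\pi$, and is at most the length of any of its sides. Project such a solid triangle to $S$ and keep the points that are covered an odd number of times. This gives a region of no larger area, whose boundary is the projection of the three sides.

Let $\hat c$ be the geodesic loop homotopic to $c$ with the same base point. Lift $c$ to $\DD$, inscribe a fine polygonal path in the lift, and join its vertices to the initial point. The resulting triangles have total area at most $L(c)$, and the area between the lift and the polygonal path is as small as we wish. Hence $F_t(c+\hat c)\le L(c)$.

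Two freely homotopic geodesic loops have lifts $[z,gz]$ and $[w,gw]$. The quadrilateral $z,gz,gw,w$ is a sum of two triangles, and its sides $[z,w]$ and $[gz,gw]$ cancel in $S$. So every geodesic loop in the class $g$ has $F_t\le f_t(g)+2\pi$. This proves $(1)$. The triangle $z,g_1z,g_1g_2z$ then gives $(2)$.

If $g^n$ is trivial, then $f_t(g^n)=0$. If it is parabolic, its class contains arbitrarily short geodesic loops. In the remaining case, the closed geodesic of $g$ traversed $|n|$ times is a geodesic loop. As a cycle it equals $0$ or the closed geodesic of $g$. This proves $(3)$.
\end{proof}

The next lemma adapts the usual proof that a linear isoperimetric inequality implies hyperbolicity (compare \cite[Theorem III.H.2.9]{BH}).

\begin{lemma}\label{l:area}
Let $t,M\ge1$, and suppose that $F_t(c)\le M(1+L(c))$ for every simple closed curve $c$. Then $S$ is $CMt^2$-hyperbolic, with $C$ an absolute constant.
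\end{lemma}

\begin{proof}
Take a triangle, and let $r$ be the least number for which it is $r$-thin. Assume that $r\ge1$. Name the vertices $x,y,z$ so that some $p\in[x,y]$ is at distance $r$ from $J:=[x,z]\cup[z,y]$. Let $D$ be the open ball with center $p$ and radius $r$. We construct a closed curve $P$ made of at most six segments, with vertices within distance $14r$ of $p$, that meets $D$ only by running once through $[x,y]\cap D$.

Let $u\in[x,p]$ be at distance $2r$ from $p$, or $u=x$ if there is no such point. Let $u'$ be a point of $J$ nearest to $u$. Define $v\in[p,y]$ and $v'\in J$ in the same way. The segments $[u,u']$ and $[v,v']$ have length at most $r$ and miss $D$. If $u'$ and $v'$ lie on a common side, take $P=uvv'u'$.

Otherwise, let $\sigma$ and $\sigma'$ be the sides in $J$ that contain $u'$ and $v'$. Move from $u'$ along $\sigma$, in the direction in which $J$ goes from $x$ to $y$. Stop, at a point $w$, after a distance $10r$ or on reaching the end of $\sigma$. In the second case $w$ is $z$ or $y$, and we put $w'=w$. In the first case choose $w'\in\sigma'\cup[x,y]$ with $d(w,w')\le r$. Then $[w,w']$ misses $D$, since $d(w,p)\ge7r$.

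If $w'\in\sigma'$, take $P=uvv'w'wu'$. If not, then $w'\in[p,y]$. This is clear when $w'=y$. In the other cases it follows from $d(x,w')\ge d(x,u')+9r>d(x,p)$ when $\sigma=[x,z]$, and from $d(y,w')\le d(y,u')-9r<d(y,p)$ when $\sigma=[z,y]$. We then take $P=uw'wu'$. In every case, consecutive vertices on a common side of the triangle are joined along that side, except that $[u,u']$, $[v,v']$ and $[w,w']$ are the segments chosen above.

The cycle $P$ is a sum of at most four triangles of perimeter at most $84r$. By (F1), each of them is a simple closed curve or the zero cycle. Hence $F_t(P)\le4M(1+84r)$.

Define $\Phi:S\to\RR^2$ by $\Phi(q)=\big(d(q,x),\max\{0,r-d(q,p)\}\big)$. Its coordinates are $1$-Lipschitz, so it does not increase area. The curve $\Phi\circ P$ stays on the first axis, except that it runs once over two sides of a Euclidean triangle with base $2r$ on that axis and height $r$. So it winds once around each interior point of that triangle. If $P=\p G+\sum_{i=1}^k\beta_i$, then each such point lies in $\Phi(G)$ or in the convex hull of some $\Phi(\beta_i)$. Therefore $r^2\le\Area(G)+kt^2$. We conclude that $r^2\le t^2F_t(P)$, and so $r\le340Mt^2$.
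\end{proof}

\begin{lemma}\label{l:dehn}
Let $S$ be $\delta$-hyperbolic.
\begin{enumerate}
\item[$(1)$] Every closed curve of length at least $2s$ has an arc of length $2s$ whose endpoints are at distance at most $s+2\delta$.
\item[$(2)$] Every $g\in\pi_1(S)$ is a product of at most $C(1+\ell(g))$ powers of simple elements $g_i$ with $\ell(g_i)\le8\delta+5$. Here $C$ depends only on $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $o\in S$. Let $x$ be a point of the curve farthest from $o$, and let $x_-,x_+$ be the endpoints of the arc of length $2s$ centered at $x$. By \eqref{e:four}, $d(x_-,x_+)+d(o,x)\le s+d(o,x)+2\delta$. This is $(1)$.

Take $s=2\delta+1$. Replacing the arc in $(1)$ by a segment shortens the curve by at least $1$. It changes the class by a conjugate of a loop of length at most $4s$. By iteration, $g$ is a product of at most $\ell(g)+2$ conjugates of loops of length at most $8\delta+4$.

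Divide one of these loops into at most $32\delta+17$ arcs of length at most $1/4$. Join the endpoints of each arc to one another, and to the base point, by segments. This writes the loop as a product of conjugates of loops of length at most $1/2$ and of triangles of perimeter at most $8\delta+5$. By (F2), the former are powers of simple elements with $\ell\le1$. By (F1), the latter are simple or trivial.
\end{proof}

\begin{lemma}\label{l:sep}
Every non-separating simple closed geodesic $\sigma$ in $S$ satisfies $\sinh(\ell(\sigma)/2)\,\sinh\mu(S)\ge1$.
\end{lemma}

\begin{proof}
There are closed curves whose intersection number with $\sigma$ is odd. They all meet the compact set $\sigma$, so there is a shortest one, $\g$. Suppose that two points of $\g$ were joined by a path shorter than both arcs of $\g$ between them. Then one of the two resulting closed curves would have odd intersection number with $\sigma$ and would be shorter than $\g$. Hence $\g$ is a simple closed geodesic with $\mu(\g)=\ell(\g)/2$. It crosses the collar of $\sigma$, so $\mu(S)\ge\ell(\g)/2\ge w$, with $w$ as in (F2).
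\end{proof}

\medskip
In the rest of the section, $S$ and $S'$ satisfy the hypotheses of Theorem \ref{t:stab}, and $t\ge B+1$. Constants depend only on $\delta$, $B$, $\kappa$ and $t$. We have $\mu(S)\le4\delta$ by Theorem \ref{t:char}. So Lemma \ref{l:sep} gives $\e=\e(\delta)\in(0,1]$ such that all the cores of $S_\e$ separate $S$. For a curve $c$ in $S$, let $L^*(c)$ be the length of the part of $c$ outside $S_{\e/2}$.

\begin{lemma}\label{l:transfer}
If $c$ is a closed curve in $S$ in the class $g$, then $f'_t(g)\le C(1+L^*(c))$.
\end{lemma}

\begin{proof}
By \eqref{e:H1} and Lemma \ref{l:straight}(3), $f'_t\le1$ on the powers of any simple element with $\ell\le8\delta+5$. So Lemmas \ref{l:dehn}(2) and \ref{l:straight}(2) give
\begin{equation}\label{e:lin}
f'_t(g_1)\le C_1(1+\ell(g_1))\qquad\text{for every class }g_1\,.
\end{equation}
If $c\subset S_\e$, then $f'_t(g)\le1$. Otherwise, call a maximal arc of $c$ in $S_\e$ \emph{deep} if it meets $S_{\e/2}$. The distance from $\p S_\e$ to $S_{\e/2}$ is at least $\e/4$. Hence there are $n\le2L^*(c)/\e$ deep arcs. The rest of $c$ has length at most $L^*(c)$.

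Suppose that a deep arc joins the two boundary curves of a collar. As the core separates $S$, the curve crosses this collar again, and the next crossing is a deep arc in the opposite direction. Join the two arcs by a path in the collar. This writes $c$ as a product of two closed curves. In each of them the new arc in the collar has both ends on the same boundary curve. We regard these two new arcs as deep, so the total number of deep arcs is unchanged.

After repeating this operation we have at most $n+1$ closed curves, in which every deep arc has both ends on one boundary curve of $S_\e$. Replace each deep arc by an arc of that boundary curve, of length at most $2$. This changes the class by a power of a simple element with $\ell\le1$.

Thus $g$ is a product of $n$ such powers and of at most $n+1$ elements whose lengths add up to at most $L^*(c)+2n$. Now use \eqref{e:lin} and Lemma \ref{l:straight}(2).
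\end{proof}

\begin{lemma}\label{l:trace}
If a class $g$ is represented in $S'$ by a closed curve of length at most $\Lambda$ made of at most ten segments, then $\ell(g)\le Ce^{\kappa\Lambda}$.
\end{lemma}

\begin{proof}
Cut each segment in half. By (F1), each half remains a segment when its endpoints are moved slightly. Put the vertices in general position. Two segments cross at most once, so we get a curve of length less than $\Lambda+1$ with at most $190$ double points, all of them transversal.

Let $m_k$ be the supremum of $\ell$ over the classes represented in $S'$ by curves in general position, of length less than $\Lambda+1$, with at most $k$ double points. By \eqref{e:H2}, $m_0\le Be^{\kappa(\Lambda+1)}$. A double point writes such a curve as a product $uv$. Smoothing it in the two possible ways shows that $u$, $v$ and $uv^{-1}$ are represented by curves of length less than $\Lambda+1$ with fewer double points. In the Fuchsian group of $S$ we have
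$$
|\tr(uv)|\le|\tr u|\,|\tr v|+|\tr(uv^{-1})|\,.
$$
Since $e^{\ell/2}\le|\tr|\le2e^{\ell/2}$, this gives $e^{m_k/2}\le6e^{m_{k-1}}$. So $m_k\le2m_{k-1}+4$, and the lemma follows.
\end{proof}

Fix an absolute constant $c_0$ with the following standard property. If a broken geodesic in $\DD$ has all its angles at least $\pi/2$ and all its sides of length at least $c_0$, then the distance between its endpoints is at least half of its length. For a non-trivial $a\in\pi_1(S)$ put
$$
Q(a):=\{z\in\DD:\ d(z,az)\le\ell(a)+c_0\}\,.
$$
This convex set is a neighborhood of the axis of $a$, or a horodisk if $a$ is parabolic.

\begin{lemma}\label{l:axes}
Let $a,b\in\pi_1(S)$ be non-trivial.
\begin{enumerate}
\item[$(1)$] $d(Q(a),Q(b))\le\max\{c_0,\ell(ab)\}$.
\item[$(2)$] For any $p,q\in Q(a)$ there are an integer $n$ and a path from $p$ to $a^nq$ whose projection to $S$ has $L^*\le C+\ell(a)$.
\end{enumerate}
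\end{lemma}

\begin{proof}
$(1)$ Suppose that the distance $\Delta$ between the two sets exceeds $c_0$. It is attained at points $p\in\p Q(a)$ and $q\in\p Q(b)$. Consider the broken geodesic through $q,p,ap,aq,abq$, continued periodically under $ab$. Its sides have lengths $\Delta$, $\ell(a)+c_0$, $\Delta$, $\ell(b)+c_0$. Its angles are at least $\pi/2$, by the convexity of $Q(a)$ and $Q(b)$. Hence $d(q,(ab)^nq)\ge n\Delta$ for all $n\ge1$, and so $\ell(ab)\ge\Delta$.

$(2)$ If $\ell(a)>0$ and $z$ is at distance $r$ from the axis of $a$, then
$$
\sinh\big(d(z,az)/2\big)=\sinh\big(\ell(a)/2\big)\cosh r\,.
$$
If $a$ is parabolic, moving $z$ a distance $s$ towards the fixed point multiplies the left-hand side by $e^{-s}$.

Suppose that $\ell(a)\ge\e/4$. Then $p$ and $q$ are within distance $C(\e)$ of the axis, and $d(p,a^nq)\le2C(\e)+\ell(a)$ for some $n$. Suppose that $\ell(a)<\e/4$. Then $p$ and $q$ are within distance $C(\e)$ of the convex set $\{z:d(z,az)<\e/2\}$. This set projects into $S_{\e/2}$, so we join $p$ to $q$ through it.
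\end{proof}

As in the proof of Theorem \ref{t:stab}, $Y$ is the set of points of $S'$ that lie on a non-contractible loop of length at most $t$.

\begin{prop}\label{p:near}
If a closed curve $c$ in $S'$ stays within distance $R$ of $Y$, then
$$
F'_t(c)\le C\,e^{4\kappa R}\,(1+L(c))\,.
$$
\end{prop}

\begin{proof}
Divide $c$ into $N\le1+L(c)$ arcs of length at most $1$, and replace each of them by a segment. An arc and its segment form a loop of length at most $2\le t$, on which $F'_t\le2$. Let $g$ be the class of the resulting polygon. By Lemma \ref{l:straight}(1), it is enough to prove that $f'_t(g)\le CNe^{4\kappa R}$.

Lift the polygon to a path in the universal cover of $S'$, with vertices $x_i$ ($i\in\ZZ$) such that $x_{i+N}=gx_i$. From each vertex of the polygon, go along a segment to a nearest point of $Y$, run through a shortest non-contractible loop at that point, and come back. Lifting these loops at the points $x_i$ defines non-trivial elements $a_i$ of the fundamental group, with $a_{i+N}=ga_ig^{-1}$.

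By (F1), $a_i$ is simple, and $\ell'(a_i)\le t$. So $\ell(a_i)\le Be^{\kappa t}$ by \eqref{e:H2}. The product $a_ia_{i+1}$ is represented in $S'$ by a curve made of ten segments: four to and from $Y$, four in the two short loops, and one side of the polygon traversed twice. Its length is at most $4R+2t+2$. Hence Lemmas \ref{l:trace} and \ref{l:axes}(1) give
$$
d\big(Q(a_i),Q(a_{i+1})\big)< C_1e^{4\kappa R}\,.
$$

We now work in the universal cover of $S$. Choose $q_i\in Q(a_i)$ and $p_{i+1}\in Q(a_{i+1})$ at distance at most $C_1e^{4\kappa R}$, with $q_{i+N}=gq_i$ and $p_{i+N}=gp_i$. The broken geodesic $p_0,q_0,p_1,q_1,\dots,p_N$ projects to a closed curve in $S$ in the class $g$. In this curve, replace the projection of each $[p_i,q_i]$ by the projection of the path given by Lemma \ref{l:axes}(2), which has the same endpoints. The new closed curve has $L^*\le C_2Ne^{4\kappa R}$. By Lemma \ref{l:transfer}, its class $g_0$ satisfies $f'_t(g_0)\le C_3Ne^{4\kappa R}$.

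The class $g$ is the product of $g_0$ and $N$ conjugates of powers of the elements $a_i$. On each of these factors $f'_t\le1$, by Lemma \ref{l:straight}(3). Lemma \ref{l:straight}(2) gives $f'_t(g)\le f'_t(g_0)+(1+5\pi)N$, which finishes the proof.
\end{proof}

\end{document}
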